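\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Kinks against free fermions,\\ or\\
a Pauli bound for the 2D sine-Gordon and massive Thirring models
at $\mu\neq0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The massive Thirring model at temperature $T$ and chemical potential
$\mu$ is known to agree, order by order in the mass, with a sine-Gordon
model containing a topological term. We use this bosonisation to obtain
non-perturbative results in infinite volume, for every mass and every
$\lambda^2<4\pi$. At $T>0$ the pressures of the two models exist,
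coincide and are analytic in the strip $|\im\mu|<\pi T$. Our main result
concerns the density $\rho$ at $T=0$: we prove that $\mu^2-\pi^2\rho^2$
never decreases as $\mu\ge0$ grows. Hence the density never jumps, the
Luttinger parameter is at most one, and $\rho\le\sqrt{\mu^2-M^2}/\pi$,
where $M$ is the threshold for kinks. Free fermions saturate the bound,
and it fails for $\lambda^2>4\pi$. The proof compares two copies of the
theory along level lines of their difference. It makes no use of the
Bethe ansatz, and it also covers non-integrable multi-frequency models.
\end{abstract}

\maketitle

\section{Introduction}

In two Euclidean dimensions with coordinates $(x,t)$, consider a real
scalar field with Lagrangian
\be
{\cal L}_{SG}=\frac12(\partial\phi)^2
-\re\sum_{j=1}^J z_j\no{e^{ij\lambda\phi}} .
\label{SG}
\ee
For $J=1$ this is the sine-Gordon (SG) model. For $J>1$ it is the
multi-frequency SG model, which is in general not integrable \cite{DM}.
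A kink is a configuration across which $\phi$ increases by
$2\pi/\lambda$. The massive Thirring (MT) model describes instead a Dirac
fermion, with Minkowski Lagrangian
$\bar\psi(i\gamma^\alpha\partial_\alpha-m_0)\psi
-\frac g2(\bar\psi\gamma^\alpha\psi)^2$. Coleman \cite{Coleman}
identified it with (\ref{SG}) for $J=1$, $z_1\propto m_0$ and
\be
K:=\frac{\lambda^2}{4\pi}=\frac1{1+g/\pi}.
\ee
Throughout we assume only that
\be
J^2K<1 .
\label{range}
\ee
For $J=1$ this is the whole attractive regime $g>0$. The couplings $z_j$
are arbitrary complex numbers.

The equivalence was extended to $T>0$ in \cite{Belg}. G\'omez Nicola,
Rivers and Steer \cite{GRS,GS} then showed, in the mass expansion, that a
chemical potential for fermions becomes one for kinks. The resulting
Coulomb gas was analysed at high temperature in \cite{GRS2}. Rigorous
versions of Coleman's equivalence are known at $T=\mu=0$, for small $g$
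in finite volume \cite{BFM} and for $g=0$ in infinite volume \cite{BW}.
None of this controls cold, dense matter.

For $J=1$ there are Bethe ansatz predictions for the equation of state,
both at $T=0$ \cite{Haldane,Zam} and at $T>0$ \cite{Heg}. They say that
dilute kinks behave as free fermions, so that the density sets in with
the Pokrovsky--Talapov square root \cite{PT}, and that the Luttinger
parameter runs from $1$ at threshold to $K$ at high density. We know of
no proof of these predictions from the functional integral, and the
method is not available for $J>1$. Model-independent bounds on the
equation of state have recently been derived from Lorentz boosts
\cite{Cohen}. They require the energy-momentum tensor at non-zero current
as an input.

Is a gas of kinks really subject to the Pauli principle, at every density
and whatever the potential? We prove that it is, in the following sense.
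The zero-temperature density $\rho(\mu)$ exists for all $\mu$ and obeys
\be
\pi^2\left[\rho(\mu_2)^2-\rho(\mu_1)^2\right]\le\mu_2^2-\mu_1^2,
\qquad 0\le\mu_1\le\mu_2 .
\label{main}
\ee
Free Dirac fermions of any mass give equality above threshold. Table I
lists some consequences.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline\hline
 & FREE FERMIONS OF MASS $M$ & KINKS, $J^2K<1$\\
\hline\hline
jumps in $\rho(\mu)$ & none & none\\ \hline
density for $\mu>M$ & $=\sqrt{\mu^2-M^2}/\pi$ & $\le\sqrt{\mu^2-M^2}/\pi$\\ \hline
Luttinger parameter & $=1$ & $\le1$\\ \hline
speed of sound & $=\pi\rho/\mu$ & $\ge\pi\rho/\mu$\\
\hline\hline
\end{tabular}
\vskip.2cm
TABLE I. The two gases at $T=0$. For kinks, $M$ is the largest $\mu$ at
which $\rho=0$.
\end{center}

Several ideas in the proof come from lattice models. Exchanging two
copies of a surface along contours of their difference is Sheffield's
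cluster swapping \cite{Sheffield}. Excluding zeros of a partition
function by writing a product of two as a sum of squared moduli goes back
to Heilmann and Lieb \cite{HL}. Equality in (\ref{main}) is the radial
form of the Monge--Amp\`ere equation for the surface tension of dimers
\cite{KOS}. Here the contours are level lines of the continuum free
field.

Section \ref{sec:2D} collects the facts about this field that we need.
The results are proved in section \ref{sec:res}. We first take the
thermodynamic limit (\ref{sec:lim}). Subsection \ref{sec:ineq} contains
the central argument, an inequality between winding sectors at $T>0$ and
complex $\mu$. From it we deduce the equality of the two pressures
(\ref{sec:bos}) and then (\ref{main}) (\ref{sec:zero}).

\section{Peculiarities of the 2D free field}\label{sec:2D}

We work with $\vp=\lambda\phi$, whose free action is
$(2\lambda^2)^{-1}\int|\nabla\vp|^2$. Gaussian averages are written $\E$,
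and $\beta=1/T$.

\medskip\noindent{\bf 1) Stability of the interaction}

Let $\vp_\varepsilon$ be a smooth radial average of $\vp$ over discs of
radius $\varepsilon$, and set
\be
V(\vp)=\re\sum_j\int z_j\no{e^{ij\vp}},\qquad
\no{e^{ij\vp}}=\lim_{\varepsilon\to0}
\varepsilon^{-j^2K}e^{ij\vp_\varepsilon}.
\ee
By (\ref{range}) the limit defining $V$ exists in $L^2$. A smooth shift
$\vp\to\vp+h$ multiplies $\no{e^{ij\vp}}$ by $e^{ijh}$.

Choose a smooth radial function $\kappa$ supported in the unit disc, with
$\kappa(0)=1/2\pi$, $\hat\kappa\ge0$ and $\hat\kappa(0)>0$. Let $\vp_R$
be the field with covariance $\lambda^2\int_0^R\kappa(\cdot/s)\,ds/s$,
periodised when necessary. It has range $R$, and its propagator is
$\lambda^2[1-\gamma(R|k|)]/k^2$. Here $\gamma>0$ decreases rapidly from
$\gamma(0)=1$, and $1-\gamma(y)\ge c\min(y^2,1)$.

Put $r_0=\min(1,\beta/4)$. The free field on a torus is $\vp_{r_0}$ plus
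an independent smooth field. So is $\vp_R$ for $R>r_0$. By the method of
images, so is the Dirichlet field on a cylinder at distance at least $1$
from its ends. We use the known fact \cite{Fr,JSW} that the integral $Y$
of $z(x)\no{e^{ij\vp_{r_0}}}$ over a fixed square has $\E e^{c|Y|}<\infty$
for every $c$, uniformly in $|z(x)|\le1$.

For any of these fields, with any smooth mean, let $W(z)=\ln\E e^V$,
where the $z_j$ are now bounded functions on a region $\Lambda$ (a torus,
cylinder or rectangle). Let $\|z\|$ be their root mean square on
$\Lambda$. For every $\delta>0$,
\begin{gather}
|W(z)|\le C|\Lambda|,\qquad
|W(z)-W(z')|\le(\delta+C_\delta\|z-z'\|)\,|\Lambda|,
\label{E1}\\
\left|\ln\E e^{V(\vp+k)}-\ln\E e^{V(\vp)}\right|
\le\delta|\Lambda|+C_\delta\|k\|_{CM}^2 ,
\label{E2}
\end{gather}
where $\|k\|_{CM}$ is the Cameron--Martin norm. The constants depend only
on $K$, $J$, $r_0$ and the bound on the couplings.

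To see this, condition on the smooth field, which only changes the phases
of the $z_j$. Cut $\Lambda$ into boxes of size about $r_0$, and sort them
into a bounded number of families of independent boxes. In each box
$\E e^{|Y|}\le1+\|Y\|_2\|e^{|Y|}\|_2$, and
$\|Y\|_2\le C\|z\|_{L^2({\rm box})}$ because $|x-y|^{-2j^2K}$ is locally
integrable. H\"older's inequality gives $W(z)\le C\|z\||\Lambda|$. Since
$W$ is convex and $W(0)=0$,
\[
W(z)\ge-W(-z),\qquad
W(z')\le(1-\delta)W(z)+\tfrac\delta2W(2z)
+\tfrac\delta2W\!\left(\tfrac2\delta(z'-z)\right),
\]
and (\ref{E1}) follows. For (\ref{E2}) apply the Cameron--Martin formula,
H\"older's inequality with exponent close to one on $e^V$, and
(\ref{E1}).

\medskip\noindent{\bf 2) Sum and difference of two copies}

If $\vp_1,\vp_2$ are independent free fields, then $\chi=\vp_1+\vp_2$ and
$\Psi=\vp_1-\vp_2$ are independent free fields with twice the covariance,
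and
\be
V(\vp_1)+V(\vp_2)=2\re\sum_j z_j\int\no{e^{ij\chi/2}}\,X_j(\Psi),\qquad
X_j(\Psi)=\lim_{\varepsilon\to0}\varepsilon^{-j^2K/2}
\cos(j\Psi_\varepsilon/2).
\label{two}
\ee
The identity is exact at finite cutoff. By dominated convergence in the
second moment, the cutoff on $\Psi$ may be removed first. The interaction
therefore depends on $\Psi$ only through the distributions $X_j$. The
cosines in (\ref{two}) are invariant under $\Psi\to\pm\Psi+4\pi\Z$.

\medskip\noindent{\bf 3) Level lines and the height gap}

A random closed set is {\em local} if, given the set and the field on it,
the field elsewhere is a Dirichlet free field plus a harmonic function,
the conditional mean. The height gap of $\Psi$ \cite{SS} is $2\ell$, with
\be
\ell=\pi\sqrt K .
\ee
Thus $K<1$ says that {\em the height gap is smaller than the period
$2\pi$}. We use the following results for $\Psi$ with piecewise constant
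boundary data. They are from \cite{SS,WW,ASW} in simply connected
domains, and from sections 2 and 3 of \cite{ALS} on a cylinder.

(a) Suppose the data are less than $y+\ell$ on one side of a boundary
point and greater than $y-\ell$ on the other. Then a level line of height
$y$ issues from that point. It is a simple curve, continuous up to its
end and locally determined by the field. Up to any stopping time it is a
local set, which the field does not charge, and the conditional mean is
$y-\ell$ and $y+\ell$ on its two sides. Before its end it touches the
boundary only where the data lie in $(y-\ell,y+\ell)$. It can end only at
a jump of the data oriented like its own.

(b) A level line passes within $\varepsilon$ of a point at distance $d$
from the boundary with probability $O((\varepsilon/d)^\alpha)$, for each
$\alpha<1/2$. Indeed, the conditional mean at the point is a Brownian
motion with variance $4K$ per unit of logarithmic distance. Once the
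curve is close, Beurling's estimate confines it to an interval of length
$2\ell+o(1)$.

(c) On the cylinder $0<x<L$, let the data on the left end take the values
$0$ and $2\pi$. Since $2\ell\le2\pi$, the two-valued local set with
values $0,2\pi$ exists. Let $A$ be its part attached to the left end. It
is built by iterating level lines of heights in $[\ell,2\pi-\ell]$,
beginning with those of height $\ell$ from the jumps on the left end. So
long as it stays in $x<L-\delta$, it is thus determined by the field
there, by a rule independent of the data on the right. If $A$ misses the
right end, the component $O$ of its complement adjacent to that end is an
annulus. On the left boundary of $O$ the conditional mean is a constant,
$0$ or $2\pi$.

If the data on the right are all $\le0$, or all $\ge2\pi$, then $A$
misses the right end almost surely. The reason is that the flux of the
conditional mean through that end then keeps one sign during the
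exploration. This flux is a Brownian motion when timed by the conformal
modulus \cite{ALS}, and the modulus would diverge if $A$ reached the end.

\section{Results}\label{sec:res}

On the torus of sides $L$ and $\beta$, let $\vp$ increase by $2\pi n$
along space and by $2\pi Q$ along Euclidean time. Then $n$ is the net
number of kinks. With the slope $\nu=(n/L,Q/\beta)$, put
\be
Z_{n,Q}=e^{-\pi\beta L|\nu|^2/2K}\;
\E\,e^{V(\vp+2\pi\nu\cdot(x,t))},
\ee
where $\vp$ is periodic and its zero mode is uniform on $[0,2\pi]$. The
partition functions are
\be
Z_{SG}=Z_0\sum_{n,Q}e^{\beta\mu n}Z_{n,Q},\qquad
Z_{MT}=Z_0\sum_{n,Q}(-1)^{nQ}e^{\beta\mu n}Z_{n,Q}.
\label{ZZ}
\ee
Here $Z_0$ is the free determinant, with $\ln Z_0=\pi LT/6+o(L)$, and
$e^{\beta\mu n}$ is the topological term of \cite{GRS,GS}. The sign is
the standard one for antiperiodic fermions \cite{AMV}. It makes the two
theories different in finite volume \cite{KM}. For $J=1$, expanding
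$Z_{MT}$ in $z_1$ gives the mass expansion about the massless Thirring
model. By item 1 this series converges, and we take (\ref{ZZ}) as the
definition of the model.

\subsection{The thermodynamic limit at fixed slope}\label{sec:lim}

We show that, as $L\to\infty$ with $n/L\to\rho$,
\be
-\frac{\ln Z_{n,Q}}{\beta L}\to e_\beta(\rho,Q),
\qquad\mbox{and that}\qquad
e_\beta(\rho,Q)-e\big(\sqrt{\rho^2+Q^2T^2}\big)\to0
\quad(T\to0)
\label{lim}
\ee
uniformly for bounded $\rho$ and $QT$. The functions $e_\beta$ and $e$
are continuous, and by (\ref{E1}) they differ from the free action
$\pi|\nu|^2/2K$ by a bounded amount. The argument is a coarse-graining of
Lebowitz--Penrose type \cite{LP}, and its steps are:
\begin{enumerate}
\item Integrate out $\vp_R$ and obtain a local functional of the rest.
\item Reduce the remaining integral to a variational problem, and compare
different tori.
\item Replace periodic by Dirichlet conditions in space.
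\end{enumerate}

Steps 1 and 2 treat two cases together. In the first, $\beta$ and $Q$ are
fixed and $L\to\infty$. In the second, $\Lambda$ is a rectangular torus
of any orientation and both sides diverge. Write
$F(\Lambda,\nu)=|\Lambda|^{-1}\ln\E e^V$.

\medskip\noindent{\bf Step 1: Localisation}

Fix $\delta>0$ and split $\vp=\vp_R+h$. Let the cell $\Box$ be a square,
or in the first case a segment of the cylinder. Its length is a large
multiple of $R$, the multiple depending only on $\delta$. Let
$W_\Box(h)=\ln\E e^{V(\vp_R+h)}$, with $h$ fixed and $V$ restricted to
$\Box$. For large $R$,
\be
|W_\Box(h+k)-W_\Box(h)|\le2\delta|\Box|+C_\delta\int_\Box|\nabla k|^2 ,
\label{cell}
\ee
with $C_\delta$ independent of $R$. Indeed, subtract a multiple of $2\pi$
from $k$ so that its mean lies in $[0,2\pi]$, extend it by reflection,
and cut it off at distance $R$. Its squared Cameron--Martin norm is then
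at most $C\int_\Box(|\nabla k|^2+k^2/R^2)$. Now use Poincar\'e's
inequality and (\ref{E2}).

Pack a large torus with cells separated by corridors of width $R$. By
(\ref{E1}), switching off $V$ outside the cells costs at most
$\delta|\Lambda|$, and the cells are then independent. Averaging over
translations of the pattern gives, uniformly in $h$,
\[
\ln\E e^{V(\vp_R+h+2\pi\nu\cdot(x,t))}={\cal W}_\nu(h)+O(\delta)|\Lambda|,
\qquad
{\cal W}_\nu(h)=\frac1{|\Box|}\int_\Lambda
W_{\Box+y}\big(h+2\pi\nu\cdot(x,t)\big)\,d^2y .
\]
The functional ${\cal W}_\nu$ obeys (\ref{cell}) with $\Lambda$ in place
of $\Box$. In particular the zero mode of $h$ can be dropped.

\medskip\noindent{\bf Step 2: Comparison of tori}

Let $I(h)$ be the Gaussian action of $h$, and let
$\Sigma=\sum_k\gamma(R|k|)$. Then $\E\int|\nabla h|^2\le\lambda^2\Sigma$.
On large tori $\Sigma/|\Lambda|=O(1/R)$, so errors of size
$C_\delta\Sigma$ are below $\delta|\Lambda|$ once $R$ is large. Shifting
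$h$ by any trigonometric polynomial $h_*$ of mean zero, and using
Jensen's inequality and (\ref{cell}), we get
\be
F(\Lambda,\nu)\ge|\Lambda|^{-1}[{\cal W}_\nu(h_*)-I(h_*)]-O(\delta).
\label{var}
\ee

For the converse, split $h=h_<+h_>$, where $h_<$ contains the modes with
$\gamma>1/(4\lambda^2C_\delta)$. There are at most
$4\lambda^2C_\delta\Sigma$ of them, and each contributes a factor
$\delta^{-1/2}$ to $\E e^{(1-\delta)I(h_<)}$. Also
$\ln\E\exp(C_\delta\int|\nabla h_>|^2)\le2\lambda^2C_\delta\Sigma$. By
(\ref{cell}),
\[
|\Lambda|F(\Lambda,\nu)\le
\max_{h_<}\,[{\cal W}_\nu(h_<)-(1-\delta)I(h_<)]+O(\delta)|\Lambda| .
\]
A maximiser $h_*$ has $I(h_*)\le C|\Lambda|$. For this $h_*$, therefore,
(\ref{var}) is an equality up to $O(\delta)$.

Now let $\Lambda'$ be a much larger torus with slope $\nu'$. Replace the
two basic frequencies of $\Lambda$ by the nearest frequencies of
$\Lambda'$. This defines a linear covering map
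$\Theta:\Lambda'\to\Lambda$, whose matrix tends to the identity as
$\Lambda'$ grows. Use $h_*\circ\Theta$ in (\ref{var}) on $\Lambda'$. Its
action per unit area tends to that of $h_*$. Comparing the cell at $y$
with the cell at $\Theta y$ by (\ref{cell}) gives
\[
F(\Lambda',\nu')\ge F(\Lambda,\nu)-O(\delta)-C'_\delta|\nu-\nu'|^2-o(1).
\]
So $\liminf F\ge\limsup F$ along every sequence of growing tori with
convergent slopes. The limit therefore exists and is continuous in the
slope, and the convergence is locally uniform. In the second case the
tori can be rotated, so the limit depends only on $|\nu|$. This proves
(\ref{lim}).

\medskip\noindent{\bf Step 3: Dirichlet ends}

On the cylinder $0<x<L$, take piecewise smooth boundary data $l(t)$ and
$r(t)$ which increase by $2\pi Q$ per turn. Let $h_{l,r}$ be their
harmonic extension and $S(l,r)$ its free action. At each jump we remove a
small half-disc and subtract the logarithmic divergence, so that $S$ is a
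finite quadratic form. Define
\be
Z(l,r)=e^{-S(l,r)}\,\E\,e^{V(\vp_D+h_{l,r})},
\ee
where $\vp_D$ is the Dirichlet field. On the cylinder we always restrict
$V$ to $1<x<L-1$. For fixed $l,r$ and $n/L\to\rho$,
\be
-(\beta L)^{-1}\ln Z(l,r+2\pi n)\to e_\beta(\rho,Q).
\label{dir}
\ee

Indeed, $S=\pi\beta L|\nu|^2/2K+O(1)$. On the support of $V$, the
function $h_{l,r+2\pi n}-2\pi\nu\cdot(x,t)$ agrees with one of bounded
Cameron--Martin norm, and (\ref{E2}) removes it at a cost $o(L)$. On the
other hand, the torus field is $\vp_D$ plus the harmonic extension of its
values at $x=0$. Switch off $V$ within $\sqrt L$ of that circle, at a
cost $o(L)$ by (\ref{E1}). In the remaining region the non-constant modes
of the extension are Gaussian and of size $e^{-c\sqrt L}$. Outside an
event of probability $O(e^{-L^2})$, which is negligible by (\ref{E1}),
the extension taken modulo $2\pi$ is again removed by (\ref{E2}). This
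proves (\ref{dir}).

\subsection{An inequality between winding sectors at $T>0$ and complex
$\mu$}\label{sec:ineq}

For real $\mu$, the pressure of the sector $Q$ is
\be
P_Q(\mu)=\sup_\rho\,[\mu\rho-e_\beta(\rho,Q)].
\ee
It is even in $\mu$ and in $Q$, by reflection of $x$ and of $t$. We prove
that $P_Q$ extends analytically to $|\im\mu|<\pi T$, and that
\be
P_Q(\mu)\ \ge\ \re P_Q(\mu+i\theta T)\ \ge\
\tfrac12\left[P_{Q+1}(\mu)+P_{Q-1}(\mu)\right]
\label{key}
\ee
for all real $\mu$ and $|\theta|<\pi$.

Let $f(y)={\rm dist}(y,4\pi\Z)$, which folds the real line onto
$[0,2\pi]$. Put
\[
a(t)=2\pi Qt/\beta,\qquad \hat b(t)=2\pi\lceil2t/\beta\rceil,\qquad
b=f(\hat b),\qquad a_\pm=a+\tfrac12(b\pm\hat b).
\]
Thus $b$ is $2\pi$ on the half circle $0<t<\beta/2$ and $0$ on the other
half, and $a_\pm$ has winding $Q\pm1$. On the right end we sum over the
data $r=a+2\pi n+\sigma b$, with $n\in\Z$ and $\sigma\in\{0,1\}$:
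\be
\Xi_l(\mu)=\sum_r e^{\beta\mu N_r}Z(l,r),\qquad N_r=n+\sigma/2 .
\ee
This function is entire in $\mu$, by (\ref{E1}). We shall derive
(\ref{key}) from an exact inequality in finite volume. For real $\mu$,
$|\theta|\le\pi$ and all integers $n,m$,
\be
\re\left[e^{-i\theta/2}\,\Xi_{a+b}(\mu+i\theta T)\,
\Xi_a(\mu-i\theta T)\right]
\ge e^{\beta\mu(2n+1/2)}\prod_\pm Z\big(a_\pm,a_\pm+2\pi(n\pm m)\big).
\label{fin}
\ee

The product of the two $\Xi$'s is the integral of
$e^{i\theta(N_{r_1}-N_{r_2})}$ against a finite positive measure
${\cal M}$ on two copies $(r_1,\vp_1)$ and $(r_2,\vp_2)$. Their
difference $\Psi$ has data $b$ on the left, so item 3(c) supplies the set
$A$. The steps are:
\begin{enumerate}
\item Express the sum over $r$ as an insertion near the right end.
\item Show that the configurations in which $A$ misses the right end
contribute a non-negative amount to (\ref{fin}).
\item Unfold some of the other configurations into the sectors $Q\pm1$.
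\item Let $L\to\infty$.
\end{enumerate}

\medskip\noindent{\bf Step 1: The sum over the right end}

Fix $0<\delta<1$. Let $h_r=h_{l,r}-h_{l,a}$, which does not depend on
$l$. Let $k_r=\zeta(x)h_r$, where the smooth cutoff $\zeta$ is $1$ for
$x\le L-\delta/2$ and $0$ near $x=L$. Green's identity gives
\[
S(l,r)=S(l,a)+\lambda^{-2}\int(h_{l,a}-a)\Delta k_r+S(0,r-a).
\]
The shift of $\vp_D$ by $k_r$ has Cameron--Martin density proportional to
$\exp(-\lambda^{-2}\int\vp_D\Delta k_r)$. Hence, for any integrable
function ${\cal O}$ of the field in $x<L-\delta/2$,
\begin{gather}
\sum_re^{\beta\mu N_r-S(l,r)}\,\E\,{\cal O}(\vp_D+h_{l,r})
=e^{-S(l,a)}\,\E\big[({\cal O}B_\mu)(\vp_D+h_{l,a})\big],
\label{ins}\\
B_\mu(\vp)=\sum_rc_r\exp\Big[\beta\mu N_r
-\lambda^{-2}\int(\vp-a)\Delta k_r\Big].\nonumber
\end{gather}
The constants $c_r>0$ do not depend on $l$. So $B_\mu$ is the same
functional for both copies. It depends only on the field in
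$x>L-\delta$, and $\overline{B_\mu}=B_{\bar\mu}$.

\medskip\noindent{\bf Step 2: Configurations with a separating loop}

Let $E_\delta$ be the event that $A\subset\{x<L-\delta\}$ and that the
constant on the left boundary of $O$ is $0$. By (\ref{ins}), its
contribution to the product of the $\Xi$'s is a positive multiple of
\be
\E\left[{\bf 1}_{E_\delta}\,e^{V(\vp_1)}B(\vp_1)\,
e^{V(\vp_2)}\overline{B(\vp_2)}\right],\qquad B=B_{\mu+i\theta T},
\label{sq}
\ee
where both copies now have data $a$ on the right.

Since $\chi$ is independent of $\Psi$, the set $A$ is local for both
copies. Condition on $A$ and on both fields outside $O$. The conditional
mean of $\Psi$ vanishes on both boundaries of $O$. In $O$, therefore,
$\vp_i=h+\xi_i$, with the {\em same} harmonic function $h$ and with
independent Dirichlet fields $\xi_1,\xi_2$.

Given the conditioning, write $V(\vp_i)=v_i(\xi_i)$. If $k$ is smooth
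with compact support in $O$, then
\[
v_i(\xi+k)-v_i(\xi)=\re\sum_j z_j\int(e^{ijk}-1)\no{e^{ij(h+\xi)}}
\]
is the same for $i=1,2$. So $v_1-v_2$ is invariant under a dense set of
Cameron--Martin shifts. By the Gaussian zero-one law it equals a real
constant $c$. The conditional average in (\ref{sq}) is then
$e^c\,|\E\,e^{v_2(\xi)}B(h+\xi)|^2\ge0$. Letting $\delta\to0$, loops with
the value $0$ contribute a number ${\cal A}_0\ge0$.

For loops with the value $2\pi$, replace $\vp_2$ by $\vp_2+2\pi$. This
leaves $S$ and $V$ unchanged and raises $N_{r_2}$ by one. The same
argument, with left data $a+2\pi$ for the second copy, gives a
contribution $e^{i\theta}{\cal A}_1$ with ${\cal A}_1\ge0$.

Finally, the data $r_1-r_2$ of $\Psi$ on the right are all $\le0$ or all
$\ge2\pi$ unless $N_{r_1}-N_{r_2}=1/2$. So whenever $A$ meets the right
end, the phase is exactly $e^{i\theta/2}$. The left side of (\ref{fin})
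thus equals
\be
\cos(\theta/2)\,({\cal A}_0+{\cal A}_1)
+{\cal M}(A\mbox{ meets the right end}).
\label{dec}
\ee

\medskip\noindent{\bf Step 3: Unfolding the crossing configurations}

Keep only the sector $r_1=a+b+2\pi n$, $r_2=a+2\pi n$. There
$\Psi=\Phi+u$, where $\Phi$ has zero boundary data and $u=h_{b,b}$. The
data jump up at $p_1=(0,0)$ and $p_3=(L,0)$, and down at
$p_2=(0,\beta/2)$ and $p_4=(L,\beta/2)$. Let
\[
\hat u=h_{\hat b,\hat b+4\pi m},\qquad \omega=\hat u-u,\qquad
D_0=e^{-[S(\hat b,\hat b+4\pi m)-S(b,b)]/2}.
\]
The function $\omega$ gains $4\pi$ per turn. Its boundary values lie in
$4\pi\Z$ and jump only at $p_2$ and $p_4$. We construct an event $H$, on
which $A$ meets the right end, such that
\be
\E\big[{\bf 1}_H\,{\cal O}(X(\Phi+u))\big]
=D_0\,\E\big[{\cal O}(X(\Phi+\hat u))\big]
\label{unf}
\ee
for every function ${\cal O}\ge0$ of $X=(X_j)$.\footnote{For boundary
jumps equal to the height gap, which here means $K=1$, the probabilities
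that level lines cross or wind around an annulus are expressed through
regularised Dirichlet energies in \cite{AB,HLW}.}

{\em The exploration.} For $0\le s\le1$ draw the level line $\eta_1$ of
height $\ell$ from $p_1$. Its sides carry the values $0$ and $2\ell$. By
item 3(a) it meets the boundary again only at its end, which is $p_2$ or
$p_3$. If it ends at $p_3$, its complement is simply connected. In that
complement draw, for $1\le s\le2$, the level line $\eta_2$ of height
$2\pi-\ell$ from $p_1$ towards $p_3$, on the side of $\eta_1$ with value
$2\ell$. This is possible because $2\ell<2\pi$. Its sides carry the
values $2\pi-2\ell$ and $2\pi$. It can touch only that side of $\eta_1$,
and it ends at $p_2$ or $p_3$.

Let $\Gamma_s$ be the set drawn by time $s$, and $u_s$ the conditional
mean of $\Psi$. Lift $\Gamma_s$ to the covering strip, starting at
$(0,0)$. This makes $\omega$ single-valued on $\Gamma_s$. Let $H$ be the
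event that both curves end at $p_3$, with $\omega=0$ there. On $H$ the
set $A$ meets the right end, since it contains $\eta_1$. Off $H$, stop at
the time $\tau\in\{1,2\}$ at which the first offending curve ends.

Let $w_s$ be harmonic off $\Gamma_s$, equal to $\omega$ on $\Gamma_s$ and
to zero on the ends. Define
\be
\hat u_s=u_s+\omega-w_s,\qquad
{\cal E}_s=\frac1{4\lambda^2}\int\big(|\nabla\hat u_s|^2-|\nabla u_s|^2\big),
\qquad D_s=e^{-{\cal E}_s},
\ee
the integral being over the complement of $\Gamma_s$. At $s=0$ this
agrees with the definition of $D_0$ above. In the pockets enclosed
between $\eta_1$ and $\eta_2$ we have $\hat u_s=u_s$. The remaining
component may be mapped conformally to a disc or a round annulus, where
the data have finitely many jumps.

{\em The weight $D_s$ is at most one.} The function
$d_s=f(\hat u_s)-u_s$ vanishes on the whole boundary. At each jump, one
of $\hat u_s\mp u_s$ has locally constant boundary values in $4\pi\Z$.
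Since $0\le u_s\le2\pi$, it follows that $d_s=O(r)$ at distance $r$ from
the jump. Green's identity then gives $\int\nabla d_s\cdot\nabla u_s=0$.
As $|f'|=1$ almost everywhere,
\be
{\cal E}_s=\frac1{4\lambda^2}\int|\nabla d_s|^2
\ge\frac1{4\lambda^2}\int\big(|\nabla\hat u_s|-|\nabla u_s|\big)^2\ge0 .
\label{fold}
\ee

{\em Off $H$ it tends to zero.} The offending curve ends either at $p_2$,
where $\omega$ jumps by $4\pi$, or at a lift of $p_3$ where
$\omega\neq0$. In both cases, on at least one side of its endpoint,
$\omega-w_\tau$ jumps by a non-zero multiple of $4\pi$. The jump of
$u_\tau$ there has size $0$ or $2\pi-2\ell$, so that of $\hat u_\tau$ is
strictly larger. Hence $|\nabla\hat u_\tau|-|\nabla u_\tau|\ge c/r$ near
this point, in uniformising coordinates. By (\ref{fold}) and Fatou's
lemma, $D_s\to0$ as $s\uparrow\tau$.

{\em On $H$ it ends at one.} Let $\Omega$ be the component of the
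complement of $\Gamma_2$ which borders the ends of the cylinder. On
$\partial\Omega$ the function $u_2$ takes the values $2\pi$ and $0$, and
a branch of $\hat u_2$ takes the values $2\pi$ and $4\pi$ respectively.
So
\be
\hat u_2=4\pi-u_2\ \mbox{ in }\Omega,\qquad
\hat u_2=u_2\ \mbox{ elsewhere},
\label{refl}
\ee
and $D_2=1$.

{\em It is a martingale.} Write
$\langle h,k\rangle=(2\lambda^2)^{-1}\int\nabla h\cdot\nabla k$. For
rough $h$ this means $-(2\lambda^2)^{-1}\int h\Delta k$. Let $U$ be a
relatively open neighbourhood of $(0,0)$ in the closed covering strip.
Suppose its closure is compact, projects injectively, and meets the
boundary only inside the two segments on which $\omega=0$. Choose a
smooth $k$ on the cylinder which vanishes on the ends and equals $\omega$
near $\overline U$. Until $\Gamma_s$ leaves $U$,
\be
{\cal E}_s-{\cal E}_0=\tfrac12\langle w_s,w_s\rangle-\langle u_s-u,k\rangle .
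\label{green}
\ee
To check this, expand the integrand of ${\cal E}_s$ in $\omega-w_s$. The
quadratic part changes by $\frac12\langle w_s,w_s\rangle$, because
$\omega$ is harmonic. In the cross term with $u_s$, write
$\omega-w_s=(\omega-k)+(k-w_s)$. The second piece vanishes on $\Gamma_s$
and on the ends, so it is orthogonal to $u_s$. The first is locally
constant near $\Gamma_s$. Integrating it by parts, and using
$\langle u,k\rangle=0$, gives the last term of (\ref{green}).

Given $\Gamma_s$, the field $\Phi$ is $u_s-u$ plus a Dirichlet field in
the complement of $\Gamma_s$. The function $k-w_s$ is a Cameron--Martin
shift for the latter. For a test function $J_0$, (\ref{green}) therefore
gives
\be
Y_s:=D_s\,\E\big[e^{i\int(\Phi-w_s)J_0}\,\big|\,\Gamma_s\big]
=D_0\,\E\big[e^{\langle\Phi,k\rangle-\langle k,k\rangle/2}\,
e^{i\int(\Phi-k)J_0}\,\big|\,\Gamma_s\big].
\ee
So $Y$, stopped on leaving $U$, is a martingale. If $Y$ is a martingale
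when stopped at each of two times, the same holds for the later of them,
since $Y^{S\vee S'}=Y^S+Y^{S'}-Y^{S\wedge S'}$. Countably many sets $U$
suffice to contain every $\Gamma_s$ with $s<\tau$ off $H$, and $\Gamma_2$
on $H$. As $|Y_s|\le D_s\le1$, dominated convergence yields
\be
D_0\,\E\,e^{i\int\Phi J_0}=\E\big[{\bf 1}_H\,e^{i\int(\Phi-w_2)J_0}\big].
\ee
In words, the law of $\Psi+\omega-w_2$, restricted to $H$, is $D_0$ times
the law of $\Phi+\hat u$.

{\em The interaction is unchanged.} By (\ref{refl}) and the symmetry of
the Dirichlet field in $\Omega$, the field $\Psi+\omega-w_2$ has the same
conditional law as the field $\Psi'$ which equals $4\pi-\Psi$ in $\Omega$
and $\Psi$ elsewhere, modulo $4\pi$. The cutoff versions of $X_j(\Psi')$
and $X_j(\Psi)$ agree at distance more than $\varepsilon$ from
$\Gamma_2$, and they are bounded by $\varepsilon^{-j^2K/2}$. Apply item
3(b) to $\eta_1$ and then to $\eta_2$. Away from the ends, the
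$\varepsilon$-neighbourhood of $\Gamma_2$ has mean area
$O(\varepsilon^\alpha)$ for every $\alpha<1/2$. Since $j^2K/2<1/2$, we
conclude that $X_j(\Psi')=X_j(\Psi)$. This proves (\ref{unf}).

Now apply (\ref{unf}) to the exponential of (\ref{two}) at fixed $\chi$.
The fields $\frac12[\chi\pm(\Phi+\hat u)]$ are independent, with data
$a_\pm$ on the left and $a_\pm+2\pi(n\pm m)$ on the right. Since $S$ is a
quadratic form, $D_0$ is exactly the ratio of their factors $e^{-S}$ to
those of $\vp_1,\vp_2$. So the ${\cal M}$-measure of $H$ in our sector
equals the right side of (\ref{fin}). With (\ref{dec}), this proves
(\ref{fin}).

\medskip\noindent{\bf Step 4: The limit $L\to\infty$}

The right side of (\ref{fin}) is positive. Hence $\Xi_a$ and $\Xi_{a+b}$
have no zeros in $|\im\mu|<\pi T$, and $(\beta L)^{-1}\ln\Xi$ is analytic
there. On the real axis it converges to $P_Q$, by (\ref{dir}), with the
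tails of the sum controlled by (\ref{E1}). Its real part is locally
bounded above, because $|\Xi(\mu)|\le\Xi(\re\mu)$. By the
Borel--Carath\'eodory and Vitali theorems it converges throughout the
strip. This gives the analytic extension of $P_Q$ and the first
inequality in (\ref{key}).

For the second, bound the left side of (\ref{fin}) by
$|\Xi_{a+b}\Xi_a|$. Choose $(n\pm m)/L$ to converge to maximising
densities for $P_{Q\pm1}(\mu)$, and use (\ref{dir}).

\subsection{Bosonisation of the pressure at $T>0$, $\mu\neq0$}
\label{sec:bos}

For every $T>0$ and every real $\mu$,
\be
\lim_{L\to\infty}\frac{\ln Z_{MT}}{\beta L}
=\lim_{L\to\infty}\frac{\ln Z_{SG}}{\beta L}
=\frac{\pi T^2}6+P_0(\mu).
\label{bos}
\ee
The right side is analytic in $|\im\mu|<\pi T$, as we have just seen.

To prove (\ref{bos}) it suffices to show that the sector $Q=0$, in which
the sign in (\ref{ZZ}) is absent, strictly dominates. Suppose that
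$P_1(\mu)\ge P_0(\mu)$. Then (\ref{key}) gives
$P_0(\mu+y)+P_0(\mu-y)=2P_0(\mu)$ for small imaginary $y$, and so by
analyticity for all real $y$. This is impossible, because $P_0$ grows
quadratically. Thus $P_1<P_0$. By (\ref{key}) the even sequence $P_Q$ is
concave, so $P_Q\le P_1$ for all $Q\neq0$. The sum over large $|Q|$ is
controlled by (\ref{E1}) and the Gaussian factor in $Z_{n,Q}$.

\subsection{The Pauli bound at $T=0$}\label{sec:zero}

We now prove (\ref{main}). By (\ref{lim}), $P_Q(\mu)-\Pi(\mu,QT)\to0$ as
$T\to0$, uniformly for bounded $\mu$ and $QT$, where
\be
\Pi(\mu,q)=\sup_\rho\big[\mu\rho-e\big(\sqrt{\rho^2+q^2}\big)\big].
\label{Pi}
\ee
In particular the zero-temperature pressure is $\Pi(\mu,0)$.

\medskip\noindent{\bf Step 1: A differential inequality}

By (\ref{key}), $\re P_Q(\mu+iy)$ has the same limit as $P_Q(\mu)$,
uniformly in $|y|<\pi T$. Also
\[
P_Q(\mu)-\re P_Q(\mu+i\theta T)\le
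-\tfrac12\left[P_{Q+1}-2P_Q+P_{Q-1}\right](\mu).
\]
Multiply by $T^{-1}\zeta(\mu,QT)$, where $\zeta\ge0$ is smooth with
compact support. Integrate over $\mu$ and sum over $Q$. The function
$\re P_Q(\mu+iy)$ is harmonic and even in $y$, so the left side becomes
\[
\frac1T\sum_Q\int_0^{\theta T}dy\,(\theta T-y)\int d\mu\;
\partial_\mu^2\zeta\;\re P_Q(\mu+iy)\ \longrightarrow\
\frac{\theta^2}2\iint\Pi\,\partial_\mu^2\zeta .
\]
After summation by parts, the right side tends to
$-\frac12\iint\Pi\,\partial_q^2\zeta$. Letting $\theta\to\pi$, we find
\be
\pi^2\,\partial_\mu^2\Pi+\partial_q^2\Pi\le0
\label{super}
\ee
in the sense of distributions. That is, the continuous function $\Pi$ is
superharmonic in $(\mu/\pi,q)$.

Since $\Pi$ is convex in $\mu$, it is concave in $q$. Hence
$\sup_\mu[\mu\rho-\Pi(\mu,q)]$ is jointly convex. This function is the
convex envelope of $e(\sqrt{\rho^2+q^2})$ in $\rho$ alone. Being jointly
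convex, it is also the full convex envelope, which is radial. We may
therefore replace $e$ in (\ref{Pi}) by its even convex envelope, and we
do so from now on.

\medskip\noindent{\bf Step 2: Use of Euclidean invariance}

At almost every $r>0$ the convex function $e$ has a second order Taylor
expansion. Fix such an $r$, and let $\tilde e$ be the Taylor polynomial
with $e''(r)$ increased by $\delta>0$. Then $\tilde e\ge e$ near $r$.
Replace $e$ by $\tilde e$ in (\ref{Pi}), and maximise only over $\rho$
near $r$. This defines a smooth function $\tilde\Pi\le\Pi$ near
$(e'(r),0)$. At that point
\[
\tilde\Pi=\Pi,\qquad
\partial_\mu^2\tilde\Pi=\frac1{e''(r)+\delta},\qquad
\partial_q^2\tilde\Pi=-\frac{e'(r)}r .
\]
By the minimum principle, a smooth function touching $\Pi$ from below
obeys (\ref{super}) at the point of contact. Letting $\delta\to0$ gives
\be
e'(r)\,e''(r)\ge\pi^2r\qquad\mbox{for almost every }r>0 .
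\label{MA}
\ee
The function $e'^2$ is non-decreasing, so its increments are at least the
integral of its derivative. Thus
\be
e'(r_2-)^2-e'(r_1+)^2\ge\pi^2(r_2^2-r_1^2),\qquad0\le r_1<r_2 .
\label{int}
\ee

In particular $e$ is strictly convex, and the pressure $\Pi(\mu,0)$ is
continuously differentiable. By convexity its derivative $\rho(\mu)$ is
the limit of the thermal densities $P_0'(\mu)$. If
$r_1=\rho(\mu_1)<r_2=\rho(\mu_2)$, then
$\mu_1\le e'(r_1+)\le e'(r_2-)\le\mu_2$. So (\ref{int}) proves
(\ref{main}).

\medskip\noindent{\bf Step 3: Consequences and sharpness}

Let $M=e'(0+)$, which is the largest $\mu$ with $\rho(\mu)=0$. From
(\ref{main}) and (\ref{int}),
\be
\rho(\mu)\le\frac{\sqrt{\mu^2-M^2}}\pi\quad(\mu\ge M),\qquad
e(\rho)-e(0)\ge\int_{-\pi\rho}^{\pi\rho}\frac{dk}{2\pi}\sqrt{M^2+k^2}.
\label{fermi}
\ee
The right sides are the density and the energy of a free Fermi sea.
Define the speed of sound and the Luttinger parameter by the usual
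thermodynamic relations $c_s^2=\rho/(\mu\rho')$ and
$K_{\rm eff}=\pi c_s\rho'$. Wherever $\rho>0$ and $\rho'$ exists and is
positive, (\ref{main}) says that
\be
K_{\rm eff}^2=\frac{\pi^2\rho\rho'}\mu\le1,\qquad c_s\ge\frac{\pi\rho}\mu .
\ee
This completes Table I.

The massless model has $\rho=K\mu/\pi$. So the constant $\pi^2$ in
(\ref{main}) cannot be increased uniformly in $K<1$, and (\ref{main}) is
false for $K>1$. At fixed $K$, the Bethe ansatz predicts
$e(\rho)-e(0)\simeq M\rho+\pi^2\rho^3/6M$ at low density \cite{Haldane}.
This would saturate (\ref{fermi}) to that order.

\section{Conclusions and Outlook}

We have taken the thermal bosonisation of \cite{GRS,GS} beyond the mass
expansion and into infinite volume. For all $\lambda^2<4\pi$ the MT and
SG pressures agree, and they are analytic in $|\im\mu|<\pi T$. The
winding sectors obey the inequality (\ref{key}). As $T\to0$ it becomes
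the bound (\ref{main}), which compares kinks with free fermions at every
density. It holds for any periodic potential satisfying (\ref{range}),
integrable or not. The proof also gives a geometric meaning to Coleman's
value $\lambda^2=4\pi$: it is the point at which the height gap of the
difference of two copies equals the period of the potential.

The bound is one-sided. We have not proved that $M>0$, nor a lower bound
on the density near threshold. Both would be needed for the full
Pokrovsky--Talapov law. For $4\pi<\lambda^2<8\pi$ the height gap exceeds
the period, and the Bethe ansatz suggests that (\ref{main}) is reversed
above threshold. A proof would have to deal with the additional
ultra-violet divergences of that range.

\end{document}
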